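\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\conR}{\mathsf{R}_{\mathsf{Conj}}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Dispersive estimates at the critical conjugate radius]{Pointwise dispersive estimates on product cones\\ at and below the critical conjugate radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
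We consider the Schr\"odinger propagator with an inverse-square potential on the $n$-dimensional cone over a closed Riemannian manifold $Y$. If $n=3$, or if $Y$ is real analytic, we prove that the pointwise dispersive estimate holds if and only if the conjugate radius of $Y$ satisfies $\conR\geq\pi$. For an arbitrary smooth $Y$ there is a gap: the loss is smaller than every power of $r_1r_2/|t|$ when $\conR\geq\pi$, and it is at least of power $1/4$ when $\conR<\pi$. The small loss cannot always be removed. In each dimension $n\geq4$ we construct a smooth $Y$ with $\conR=\pi$ whose cone is non-positively curved and violates the dispersive estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(Y,h)$ be a smooth closed Riemannian manifold of dimension $n-1\geq2$, and let $X=C(Y)=(0,\infty)\times Y$ carry the metric $g=dr^2+r^2h$. This paper concerns the Friedrichs extension of
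\[
H=\Delta_g+V_0(y)r^{-2},\qquad V_0\in C^\infty(Y;\R),
\]
where Laplacians are non-negative. We always assume that $P=\Delta_h+V_0+(n-2)^2/4$ is strictly positive on $L^2(Y)$, and we write $\nu_0>0$ for the least eigenvalue of $\sqrt P$. The question is which cross sections $Y$ allow the Euclidean decay
\begin{equation}\label{eq:L1}
\|e^{itH}\|_{L^1(X)\to L^\infty(X)}\leq C|t|^{-\frac n2}.
\end{equation}
It is convenient to ask, more generally, for which $\epsilon\geq0$ the kernel satisfies
\begin{equation}\label{eq:disp}
\big|e^{itH}(r_1,y_1;r_2,y_2)\big|\leq C|t|^{-\frac n2}\times
\begin{cases}z^{\nu_0-\frac{n-2}2},& z\leq1,\\ z^{\epsilon},& z\geq1,\end{cases}
\qquad z:=\frac{r_1r_2}{2|t|}.
\end{equation}
The relevant invariant is the conjugate radius $\conR\in(0,\infty]$, the infimum of the lengths of the geodesic segments in $Y$ along which the two endpoints are conjugate.

On two-dimensional flat cones, \eqref{eq:L1} is due to Ford \cite{Ford}. Fanelli, Felli, Fontelos and Primo \cite{FFFP} treated constant $V_0$ on $\R^3$, and Keeler and Marzuola \cite{KM} obtained estimates on general cones for each fixed angular momentum. Jia and Zhang \cite[Theorem 1.1]{JZ1} proved \eqref{eq:disp} with $\epsilon=0$ when $\conR>\pi$, and they predicted that it fails generically when $\conR<\pi$. For a round sphere of radius $\rho$ and constant $V_0$, Taira \cite{Ta} showed that it holds if $\rho\geq1$ and fails if $\rho<1$ and $\rho^{-1}\notin2\mathbb N$.

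The closest earlier work is the recent paper \cite{JZ2} of Jia and Zhang, which also covers asymptotically conic manifolds. For exact cones with $\nu_0\geq(n-2)/2$, they bound the loss by the power $k/2$, where $k$ is the largest multiplicity of a conjugate pair within distance $\pi$. Pairs at distance exactly $\pi$ may be left out of this count under an admissibility condition, which roughly asks that the focusing at time $\pi$ be uniform in all directions. The unit sphere is admissible. This leaves open what happens when $\conR=\pi$ and the focusing is arbitrary, and whether $\conR<\pi$ always forces a loss. We address both questions.

Identify vectors with covectors by $h$. Let $\mathcal F\subset S^*Y$ be the set of $(y,\eta_0)$ such that all derivatives of positive order of the map
\[
S^*_yY\ni\eta\longmapsto\exp_y(\pi\eta)\in Y
\]
vanish at $\eta_0$. Thus a point of $\mathcal F$ corresponds to a conjugate pair of the maximal multiplicity $n-2$ at which the focusing is of infinite order.

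\begin{theorem}[Estimates up to the threshold]\label{thm:upper}
Let $n\geq3$ and $\conR\geq\pi$. Then \eqref{eq:disp} holds for every $\epsilon>0$, with $C$ depending on $\epsilon$. It holds with $\epsilon=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $n=3$;
\item[(b)] $(Y,h)$ is real analytic (while $V_0$ is only smooth);
\item[(c)] $\mathcal F$ is open in $S^*Y$, for instance empty.
\end{itemize}
\end{theorem}

\begin{theorem}[Failure below the threshold]\label{thm:lower}
Let $n\geq3$ and $\conR<\pi$. Let $k\geq1$ be the multiplicity of a conjugate pair along a geodesic of length $\conR$. There is $c>0$ such that, for all $t\neq0$ and all large $\lambda$,
\[
\sup_{\lambda/2\leq z\leq2\lambda}\ \sup_{y_1,y_2\in Y}\big|e^{itH}(r_1,y_1;r_2,y_2)\big|\geq c\,|t|^{-\frac n2}\lambda^{\frac k4}.
\]
\end{theorem}

A conjugate pair as in Theorem \ref{thm:lower} exists by compactness. The two theorems therefore give a characterization.

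\begin{corollary}\label{cor:iff}
Suppose that $n=3$ or that $(Y,h)$ is real analytic. Then \eqref{eq:disp} holds with $\epsilon=0$ if and only if $\conR\geq\pi$. If also $\nu_0\geq(n-2)/2$, then \eqref{eq:L1} holds if and only if $\conR\geq\pi$.
\end{corollary}

This characterization is false for smooth metrics in every other dimension.

\begin{theorem}[Failure at the threshold]\label{thm:example}
Let $n\geq4$ and $V_0=0$. There is a smooth metric on $Y=\Sph^{n-2}\times\Sph^1$, with sectional curvature at most $1$ and $\conR=\pi$, such that $e^{itH}$ is unbounded from $L^1(X)$ to $L^\infty(X)$ for every $t\neq0$.
\end{theorem}

\begin{remark}
By Rauch's comparison theorem, Theorem \ref{thm:upper} gives $\epsilon=0$ for every closed surface, and every closed analytic manifold, of curvature at most $1$. A simple example is the product of unit spheres $\Sph^2\times\Sph^1$. There only the geodesics tangent to the first factor focus at time $\pi$, and the unconditional bound of \cite{JZ2} loses the power $1/2$. Case (c) includes every smooth $Y$ with $\conR=\pi$ whose conjugate pairs at length $\pi$ have multiplicity less than $n-2$.
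\end{remark}

\begin{remark}
The cone in Theorem \ref{thm:example} has non-positive sectional curvature, and so it has no conjugate points. The theorem shows that for $n\geq4$ some hypothesis at time $\pi$, such as (b), (c) or the admissibility of \cite{JZ2}, is really needed. We do not determine the largest possible subpolynomial loss.
\end{remark}

The proof of Theorem \ref{thm:upper} rests on a convexity property. If there are no conjugate points before time $\pi$, then near time $\pi$ the half-wave group of $Y$ has a phase which is convex in the angular variables, however complicated the caustic is (Lemma \ref{lem:convex}). The Hessian may degenerate at time $\pi$, but the amplitude vanishes there. The idea of trading these two effects against each other appears in \cite{JZ2}. Convexity lets us carry out the trade on rays issuing from one point, following the method of Bruna, Nagel and Wainger \cite{BNW} for convex hypersurfaces. The counterexample adds up the waves diffracted by many concentric circles. This is the mechanism of the Poisson--Arago spot, which Ivanovici and Lebeau \cite{IL} used to disprove dispersion outside a ball.

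In Section \ref{sec:kernel} we express the propagator through the half-wave group of $Y$, and in Section \ref{sec:param} we construct the convex phases. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:example} are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:example} respectively. From now on
\[
d=n-1,\qquad m=n-2,
\]
points of $Y$ are called $x,y$, and $\xi=(\xi_1,\xi')\in\R\times\R^m$.

\section{The representation of the Schr\"odinger propagator}\label{sec:kernel}

Put $\J_z(\nu)=e^{-i\pi\nu/2}J_\nu(z)$, and let $K_z(x,y)$ be the kernel of $z^{-m/2}\J_z(\sqrt P)$. The functional calculus on cones \cite{CT} and Weber's integral give (see \cite[Section 2]{JZ1})
\begin{equation}\label{eq:K}
\big|e^{itH}(r_1,y_1;r_2,y_2)\big|=|2t|^{-\frac n2}\,|K_z(y_1,y_2)|.
\end{equation}
For $z\leq1$ one has $|K_z|\leq Cz^{\nu_0-m/2}$ on every $Y$, by \cite[Proposition 4.1]{JZ1}. All three theorems are thus statements about $\|K_z\|_{L^\infty(Y\times Y)}$ for $z\geq1$. The radial variable of the cone will not appear again, and we reuse the letter $r$.

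The next lemma absorbs the diffractive term of \cite{JZ1} by extending the time integral slightly beyond $[0,\pi]$.

\begin{lemma}\label{lem:bessel}
Let $\chi\in C_c^\infty((-\frac\pi4,\frac{5\pi}4))$ equal $1$ near $[0,\pi]$, and let $U(s,x,y)$ be the kernel of $e^{-is\sqrt P}$. For $z\geq1$, $\nu\geq0$ and every $N$,
\begin{align}
\J_z(\nu)&=\frac1{2\pi}\int\chi(s)e^{-iz\cos s-i\nu s}\,ds+O\big((z+\nu)^{-N}\big),\label{eq:J}\\
K_z(x,y)&=\frac{z^{-m/2}}{2\pi}\int\chi(s)e^{-iz\cos s}\,U(s,x,y)\,ds+O(z^{-N}),\label{eq:KU}
\end{align}
uniformly in $x,y$. Moreover, for $0\leq\nu\leq Cz^{1/2}$ and $z\to\infty$,
\begin{equation}\label{eq:Jsmall}
\J_z(\nu)=(2\pi z)^{-\frac12}\Big(e^{i(z-\frac\pi4)}e^{-i\pi\nu}e^{\frac{i\nu^2}{2z}}+e^{-i(z-\frac\pi4)}e^{-\frac{i\nu^2}{2z}}+O(z^{-1})\Big).
\end{equation}
\end{lemma}

\begin{proof}
Schl\"afli's formula \cite[\S6.2]{Wat} is
\[
J_\nu(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(z\sin\theta-\nu\theta)}d\theta-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-z\sinh\tau-\nu\tau}d\tau .
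\]
With $s=\theta+\pi/2$ it becomes $\J_z(\nu)=\frac1{2\pi}\int_\Gamma e^{-iz\cos s-i\nu s}ds$, where $\Gamma$ is the polygonal path through $-\frac\pi2-i\infty$, $-\frac\pi2$, $\frac{3\pi}2$, $\frac{3\pi}2-i\infty$. Extend $\chi$ by zero to $\Gamma$.

On $\supp(1-\chi)$ the number $\sin s$ is real and at most $-c<0$. Hence $|z\sin s-\nu|=z|\sin s|+\nu$ there, while all derivatives of $z\sin s$ are $O(z|\sin s|)$. Integrate by parts $N$ times in the part of the integral containing $1-\chi$. There are no boundary terms, because the integrand is holomorphic near the two corners and decays rapidly on the vertical rays. This proves \eqref{eq:J}.

By Sobolev embedding, a multiplier bounded by $A(1+\nu)^{-d-1}$ gives a function of $\sqrt P$ whose kernel is $O(A)$. So \eqref{eq:KU} follows. Finally, \eqref{eq:Jsmall} is stationary phase in \eqref{eq:J} at the points $\arcsin(\nu/z)$ and $\pi-\arcsin(\nu/z)$. The critical values are $-zG(\nu/z)$ and $zG(\nu/z)-\pi\nu$, where
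\begin{equation}\label{eq:G}
G(\sigma)=\sqrt{1-\sigma^2}+\sigma\arcsin\sigma=1+\tfrac12\sigma^2+O(\sigma^4),\qquad G'(\sigma)=\arcsin\sigma.\qedhere
\end{equation}
\end{proof}

\section{The parametrix with a convex phase}\label{sec:param}

Let $p(x,\xi)=|\xi|_h$, and let $\Phi_s$ be its Hamilton flow on $T^*Y\setminus0$. Set
\[
\Lambda=\big\{(s,-p(y,\eta);\,x,\xi;\,y,-\eta):(x,\xi)=\Phi_s(y,\eta)\big\}\subset T^*(\R\times Y\times Y).
\]
We use two standard facts.
\begin{itemize}
\item[(F1)] $U$ is a classical Lagrangian distribution in $I^{-1/4}(\R\times Y\times Y,\Lambda)$ whose principal symbol vanishes nowhere; see \cite[\S1]{DG} and \cite[\S29.1]{Hor}.
\item[(F2)] Suppose that a non-degenerate homogeneous phase with $N$ fibre variables parametrizes $\Lambda$ near a point. An element of $I^{-1/4}$ with wave front set in a small conic neighbourhood of that point is then, modulo $C^\infty$, an oscillatory integral with this phase. Its amplitude has order $(d-N)/2$ and small conic support; see \cite[Proposition 25.1.5]{Hor}.
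\end{itemize}
We label the points of $\Lambda$ by $(s,y,\eta)$.

\subsection{The convexity lemma}
The coordinates below are a variant of those in \cite[Theorem 21.2.16]{Hor}. The positivity in \eqref{eq:cross} is the classical fact behind the Morse index theorem; see \cite{Du}.

\begin{lemma}\label{lem:convex}
Let $0<s_0\leq\conR$ be finite, let $(y_0,\eta_0)\in S^*Y$, and put $(x_0,\xi_0)=\Phi_{s_0}(y_0,\eta_0)$. There are coordinates centred at $x_0$, with $\xi_0=e_1$, in which $\Lambda$ is parametrized near $(s_0,y_0,\eta_0)$ by $x\cdot\xi-S(s,y,\xi)$, where $S$ is homogeneous of degree one in $\xi$. The function
\[
F(v,\theta;x,y)=x\cdot(1,\theta)-S\big(s_0-v,y,(1,\theta)\big),\qquad\theta\in\R^m,
\]
has the following properties.
\begin{itemize}
\item[(i)] At the base point $(0,0;x_0,y_0)$ we have $F=0$, $\partial_\theta F=0$ and $\partial_vF=1$. The nullity of $\partial_\theta^2F$ there is the multiplicity of $x_0$ as a conjugate point of $y_0$.
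\item[(ii)] Near the base point, $\partial_\theta^2F\geq cv\,\mathrm{Id}$ for $v\geq0$, with $c>0$.
\item[(iii)] If $(Y,h)$ is real analytic, so is $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from normal coordinates at $x_0$ with $\xi_0=e_1$. By the Gauss lemma,
\begin{equation}\label{eq:axis}
\Phi_s(y_0,\eta_0)=((s-s_0)e_1,e_1)\quad\text{for $s$ near $s_0$}.
\end{equation}
The tangent space $L$ of $\Phi_{s_0}(T^*_{y_0}Y\setminus0)$ at $(x_0,\xi_0)$ is Lagrangian and contains the radial vector $(0,e_1)$. So $L=\R(0,e_1)\oplus L'$, where $L'$ is Lagrangian in $\R^m_{x'}\times\R^m_{\xi'}$. Every such subspace has the form
\[
L'=\{(a,Ba+b):a\in E,\ b\in E^\perp\},
\]
with $E\subset\R^m$ a subspace and $B$ symmetric on $E$. Replace $x_1$ by $x_1+\frac\kappa2|x'|^2$. This preserves \eqref{eq:axis} and the metric at $x_0$, and it replaces $B$ by $B-\kappa$. We may therefore assume that $B$ is negative definite.

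Now $L$ projects isomorphically onto the $\xi$-space, so $(s,y,\xi)$ are local coordinates on $\Lambda$. Define $S=x\cdot\xi$ on $\Lambda$. The form $-p\,ds+\xi\,dx-\eta\,dy$ vanishes on $\Lambda$, whence
\[
\partial_\xi S=x,\qquad\partial_sS=p,\qquad\partial_yS=\eta.
\]
This gives the parametrization, the first sentence of (i), and (iii).

Let $M(v,\theta,y)=\partial^2_\theta F=-\partial_{\xi'}^2S$. Since $(\partial^2_\xi S)\xi=0$, the rank of $M$ equals that of $\partial_\xi^2S=\partial x/\partial\xi$, and hence that of $\partial x/\partial\eta$. Thus the nullity of $M$ is the multiplicity of conjugacy along the corresponding geodesic of length $s_0-v$. This completes (i). Since $s_0\leq\conR$, it also shows that
\begin{equation}\label{eq:nonsing}
M(v,\theta,y)\text{ is invertible for all small }v>0.
\end{equation}

Write $M=M_0(\theta,y)+vM_1(v,\theta,y)$. At the base point, $M_0=-B^{-1}$ on $E$ and $M_0=0$ on $E^\perp$, so $M_0\geq0$ there. Put $Q(s)=\partial_\xi^2S(s,y_0,e_1)$. By \eqref{eq:axis}, the solutions of the linearized flow obtained by varying $\eta$ satisfy
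\[
\delta x=Q\,\delta\xi,\qquad\tfrac d{ds}\delta x=p_{\xi x}\,\delta x+p_{\xi\xi}\,\delta\xi .
\]
Take $\delta\xi(s_0)=(0,b)$ with $b\in E^\perp$, so that $\delta x(s_0)=0$. Differentiate the first identity at $s_0$ and pair it with $(0,b)$. Since $Q(s_0)(0,b)=0$, we obtain at the base point
\begin{equation}\label{eq:cross}
\langle M_1b,b\rangle=\langle p_{\xi\xi}(0,b),(0,b)\rangle=|b|^2,\qquad b\in\ker M_0.
\end{equation}
Hence, for a large constant $C_0$, the matrix $M_1+C_0M_0$ is positive definite at the base point, and so it is at least $c\,\mathrm{Id}$ nearby. For small $v\geq0$ this gives
\begin{equation}\label{eq:M}
M\geq(1-C_0v)M_0+cv\,\mathrm{Id}.
\end{equation}
In particular $M(v,0,y_0)>0$ for small $v>0$. By \eqref{eq:nonsing}, the signature of $M$ is constant on the part $v>0$ of a connected product neighbourhood. So $M>0$ on all of that part. Letting $v\to0$ we find $M_0(\theta,y)\geq0$ for all nearby $(\theta,y)$, and now \eqref{eq:M} gives (ii).
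\end{proof}

\subsection{The decomposition of the half-wave kernel}

\begin{definition}\label{def:phase}
Let $\Omega\subset\R^m$ be an open ball of radius at most $1/2$, and let $0<v_0\leq1/10$. An \emph{endpoint phase} is a smooth function $\V:\overline\Omega\to(-v_0,v_0)$ which solves $F(\V(\theta),\theta)=0$ for a smooth $F$ on $[-v_0,v_0]\times\overline\Omega$ with
\[
\partial_vF\geq c,\qquad \partial_\theta^2F\geq cv\,\mathrm{Id}\ \text{ for }v\geq0 .
\]
Both functions may depend smoothly on parameters $(x,y)$ in a compact set, and all constants are uniform in these. We call $\V$
\begin{itemize}
\item \emph{tame} if, for every sufficiently large $k$ and all unit vectors $\omega$,
\begin{equation}\label{eq:tame}
|(\omega\cdot\partial_\theta)^{k+1}\V|\leq C_k\sum_{j=0}^k|(\omega\cdot\partial_\theta)^j\V|\quad\text{on }\overline\Omega;
\end{equation}
\item \emph{non-flat} if $|(\omega\cdot\partial_\theta)^k\V|\geq c$ on $\overline\Omega$ for one $k\geq1$ and one unit vector $\omega$.
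\end{itemize}
\end{definition}

\begin{proposition}\label{prop:param}
Let $\conR\geq\pi$. For a suitable $\chi$ as in Lemma \ref{lem:bessel}, the distribution $\chi(s)U(s,x,y)$ is the sum of a smooth function and finitely many terms of the forms
\begin{align}
&\int e^{i\rho(\tau(x,y)-s)}a(s,\rho;x,y)\,d\rho,\label{eq:int}\\
&\iint e^{\pm i\rho(u-\V(\theta;x,y))}a(u,\theta,\rho;x,y)\,d\rho\,d\theta.\label{eq:end}
\end{align}
All amplitudes are symbols in $\rho$ supported in $\rho\geq1$. In \eqref{eq:int}, $\tau$ is real and smooth, $a$ has order $m/2$, and $s$ stays in a compact subset of $(0,\pi)$. In \eqref{eq:end}, $\V$ is an endpoint phase, $a$ has order $m$, and $(u,\theta)$ stays in a compact subset of $(-v_0,v_0)\times\Omega$. Here $u=\pi-s$ for the upper sign and $u=s$ for the lower sign.

In cases (b) and (c) of Theorem \ref{thm:upper}, each $\V$ can be taken either tame or non-flat.
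\end{proposition}

\begin{proof}
The set $[0,\pi]\times S^*Y$ is compact. By (F1), (F2) and a microlocal partition of unity, it suffices to find a suitable phase on some neighbourhood of each of its points $(s_0,y_0,\eta_0)$, and then to take $\supp\chi$ close to $[0,\pi]$.

If $0<s_0<\pi$, the map $(s,\eta)\mapsto\exp_y(s\eta)$, $|\eta|=1$, is a local diffeomorphism. Hence $\Lambda$ is locally one half of the conormal bundle of a hypersurface $s=\tau(x,y)$. This gives \eqref{eq:int}.

If $s_0=\pi$, Lemma \ref{lem:convex} supplies the phase $\xi_1F(\pi-s,\xi'/\xi_1)$. If $s_0=0$, let $Z(x,y)\in\R^d$ be the vector $\exp_y^{-1}x$ written in a smooth orthonormal frame whose first element at $y_0$ is $\eta_0$. The usual phase $Z\cdot\xi-s|\xi|$ equals $-\xi_1F(s,\xi'/\xi_1)$, with
\[
F(v,\theta)=v\sqrt{1+|\theta|^2}-Z\cdot(1,\theta).
\]
In both cases the implicit function theorem produces an endpoint phase $\V$, and
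\[
F(v,\theta)=(v-\V(\theta))\,e(v,\theta)
\]
with $e$ smooth and positive. The substitution $\xi=\rho\,(1,\theta)/e(u,\theta)$ has Jacobian $\rho^me^{-m-1}$ and gives \eqref{eq:end}.

It remains to prove the last assertion. Write $D=\omega\cdot\partial_\theta$. Suppose that, locally in $(x,y,\theta,\omega)$, there is a relation
\begin{equation}\label{eq:rel}
D^{k+1}\V=\sum_{j\leq k}c_jD^j\V
\end{equation}
with smooth $c_j$. Applying $D$ gives such a relation for every larger $k$, and compactness gives \eqref{eq:tame}.

If $F(0,\cdot)$ is affine, then $D^2(\V/e(0,\cdot))=0$ yields \eqref{eq:rel}. This covers $s_0=0$. It also covers $s_0=\pi$ when $(y_0,\eta_0)$ is an interior point of $\mathcal F$, because then $\partial_\xi^2S(\pi,y,\xi)=\partial x/\partial\xi$ vanishes identically nearby.

If $\V$ is real analytic, the ideals generated by $\V,D\V,\dots,D^k\V$ in the Noetherian ring of analytic germs stabilize, and \eqref{eq:rel} follows. (This is the familiar Bautin ideal argument; compare \cite{RY}.) This settles case (b).

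Finally let $s_0=\pi$ and $(y_0,\eta_0)\notin\mathcal F$. If $\V(\cdot\,;x_0,y_0)$ vanished to infinite order at $0$, so would $F(0,\cdot\,;x_0,y_0)=-S(\pi,y_0,(1,\cdot))$. By homogeneity, $x=\partial_\xi S(\pi,y_0,\xi)$ would vanish to infinite order at $e_1$. As $\eta\mapsto\xi$ is a local diffeomorphism, this would mean $(y_0,\eta_0)\in\mathcal F$. So some $D^k\V$ is non-zero at the base point, and $\V$ is non-flat on a small neighbourhood. This settles case (c).
\end{proof}

\section{The proof of Theorem \ref{thm:upper}}\label{sec:upper}

We insert Proposition \ref{prop:param} into \eqref{eq:KU}. The smooth remainder contributes $O(1)$. For the other terms we integrate first in $(s,\rho)$ and then in $\theta$. Fix $\zeta\in C^\infty(\R)$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$.

\subsection{Part I: The integration in time and frequency}

For a term \eqref{eq:int}, the total phase is $-z\cos s+\rho(\tau-s)$, and $\sin s\geq c$ on the support. Integration by parts in $s$ disposes of the region where $\rho$ is not comparable to $z$. In the remaining region put $\rho=z\sigma$. The function $-\cos s+\sigma(\tau-s)$ has at most one critical point in $(s,\sigma)$, and its Hessian determinant is $-1$. By stationary phase, the contribution to $K_z$ is $O(z^{-m/2}\cdot z^{1+m/2}\cdot z^{-1})=O(1)$.

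For a term \eqref{eq:end}, the total phase is $\pm(z\cos u+\rho(u-\V))$. By complex conjugation it is enough to treat the upper sign.

\begin{lemma}\label{lem:radial}
Let $a$ be as in \eqref{eq:end}. For $z\geq1$ and $|v|\leq1/10$,
\[
z^{-\frac m2}\iint e^{iz\cos u+i\rho(u-v)}a(u,\theta,\rho)\,du\,d\rho=e^{iz\cos v}\,b(v,\theta)+O(1),
\]
where $b=b_z$ is supported in $v\geq z^{-1/2}$ and in a fixed compact subset of $\Omega$, and
\begin{equation}\label{eq:b}
|\partial_v^j\partial_\theta^\gamma b|\leq C_{j\gamma}\,(z^{1/2}v)^m\,v^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho\geq z/4$, then $|\rho-z\sin u|\geq\rho/2$, so the $u$-integral is $O(\rho^{-N})$. If $\rho\leq z/2$, we apply stationary phase at $u=\arcsin(\rho/z)$. Up to $O(1)$, the double integral is thus
\begin{equation}\label{eq:rho}
z^{-\frac12}\int e^{i(zG(\rho/z)-\rho v)}a_1(\theta,\rho)\,d\rho .
\end{equation}
Here $G$ is given by \eqref{eq:G}, and $a_1$ is a symbol of order $m$, uniformly in $z$, supported in $1\leq\rho\leq z/2$.

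Take $\beta\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$, and split \eqref{eq:rho} with the cutoff $\zeta(z^{1/2}v)\beta(\rho/(zv))$. Consider first the complementary part. The range $\rho\lesssim z^{1/2}$ contributes $O(z^{m/2})$. For $\rho\geq4z^{1/2}$ we have $v\leq\rho/(2z)$ or $v\geq2\rho/z$ on its support, so $|\arcsin(\rho/z)-v|\geq c\rho/z$. Integration by parts bounds a dyadic piece $\rho\sim\lambda$ by $z^{-1/2}\lambda^{m+1}(\lambda^2/z)^{-N}$. These bounds also sum to $O(z^{m/2})$.

In the main part put $\rho=zv\sigma$. It becomes
\[
\zeta(z^{\frac12}v)\,z^{\frac12}v\,e^{iz}\int e^{izv^2\phi(v,\sigma)}\beta(\sigma)a_1(\theta,zv\sigma)\,d\sigma,\qquad\phi=\frac{G(v\sigma)-1}{v^2}-\sigma.
\]
The function $\phi$ is smooth up to $v=0$, and $\partial_\sigma^2\phi\geq1$. Its critical point is $\sigma=\sin v/v$, where $z+zv^2\phi=z\cos v$. The amplitude and all its derivatives under $\partial_\sigma$, $\partial_\theta$ and $v\partial_v$ are $O((zv)^m)$. Stationary phase with the large parameter $zv^2\geq1$ shows that the main part is $e^{iz\cos v}$ times a function whose derivatives under $\partial_\theta$ and $v\partial_v$ are all $O((zv)^m)$. Multiplying by $z^{-m/2}$ gives \eqref{eq:b}.
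\end{proof}

\subsection{Part II: The angular integral}

In view of \eqref{eq:K}, Proposition \ref{prop:param} and Part I, Theorem \ref{thm:upper} follows from the next proposition.

\begin{proposition}\label{prop:osc}
Let $\V$ be an endpoint phase, let $b$ be as in Lemma \ref{lem:radial}, and set
\[
I=\int_\Omega e^{iz\cos\V(\theta)}\,b(\V(\theta),\theta)\,d\theta,\qquad z\geq1.
\]
Then $|I|\leq C_\epsilon z^\epsilon$ for every $\epsilon>0$. If $\V$ is tame or non-flat, or if $m=1$, then $|I|\leq C$.
\end{proposition}

\begin{proof}
Let $v_*=\V(\theta_*)$ be the maximum of $\V$ on $\overline\Omega$, and put $\mu=z^{1/2}v_*$. We may assume $\mu\geq1$, since otherwise $I=0$.

\medskip\noindent\textbf{Step 1. Restriction to rays.}
For $0\leq v\leq v_*$, the set $\{\V\geq v\}=\{F(v,\cdot)\leq0\}$ is convex and contains $\theta_*$. Fix a unit vector $\omega$. The ray $\theta_*+r\omega$ then meets $\{\V\geq0\}$ in a segment $0\leq r\leq r_0$, with $r_0\leq1$, on which $v(r):=\V(\theta_*+r\omega)$ is non-increasing. In polar coordinates, $I=\int_{\Sph^{m-1}}I_\omega\,d\omega$, where
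\[
I_\omega=\int_0^{r_0}e^{i\Psi}A\,dr,\qquad\Psi=z\cos v(r),\qquad A=b(v(r),\theta_*+r\omega)\,r^{m-1}.
\]
The amplitude $A$ vanishes near $r_0$, because at $r_0$ either $v=0$ or the ray leaves $\overline\Omega$.

Put $w=-v'\geq0$, so that $\Psi'=zw\sin v$. Differentiating $F(v(r),\theta_*+r\omega)=0$ twice gives
\[
F_v\,w'=\langle F_{\theta\theta}\omega,\omega\rangle+F_{vv}w^2-2w\,\omega\cdot F_{v\theta}.
\]
Hence $w'\geq cv-C_1w$, and the function $\tilde w=e^{C_1r}w$ satisfies
\begin{equation}\label{eq:mono}
\tilde w'\geq cv\geq0 .
\end{equation}
It follows that
\begin{equation}\label{eq:ray}
\sup_{[0,r]}w\leq Cw(r),\qquad w(r)\geq c\,r\,v(r),\qquad v(r)\geq c\,v_*\Big(1-\frac r{r_0}\Big).
\end{equation}
The first two bounds are immediate. For the third, combine $v_*-v(r)\leq Crw(r)$ with $v(r)\geq\int_r^{r_0}w\geq c(r_0-r)w(r)$.

\medskip\noindent\textbf{Step 2. The case $m=1$.}
By \eqref{eq:mono} we can split $[0,r_0]$ at a point $r_1$ so that $\tilde w\leq z^{-1/2}$ on $[0,r_1)$ and $\tilde w\geq z^{-1/2}$ on $(r_1,r_0]$. Then
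\[
\int_0^{r_1}|A|\,dr\leq Cz^{1/2}\int_0^{r_1}v\,dr\leq Cz^{1/2}\int_0^{r_1}\tilde w'\,dr\leq C .
\]
On $(r_1,r_0]$ write $A/\Psi'=A_1/(z^{1/2}\tilde w)$, with $A_1=e^{C_1r}A/(z^{1/2}\sin v)$. By \eqref{eq:b}, and since $v\geq z^{-1/2}$ on the support of $A$,
\[
|A_1|\leq C,\qquad|A_1'|\leq C(1+z^{1/2}w)\leq Cz^{1/2}\tilde w .
\]
The function $1/(z^{1/2}\tilde w)$ is monotone and at most $1$. So $A/\Psi'$ has bounded supremum and bounded variation, and one integration by parts gives $|I_\omega|\leq C$.

\medskip\noindent\textbf{Step 3. Higher derivatives.}
Let $m$ be arbitrary again and put $N=m+2$. If $\V$ is tame, let $\ell_0$ be a small positive constant. Otherwise let $\ell_0=z^{-\delta}$, with $\delta>0$ fixed. Set $\ell(r)=(r^{-1}+\ell_0^{-1})^{-1}$. We claim that
\begin{equation}\label{eq:high}
|w^{(j)}(r)|\leq C\ell(r)^{-j}w(r),\qquad j\leq N,
\end{equation}
whenever $r>0$ and $v(r)\geq z^{-1/2}$.

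Take $k>N$ and write $\ell=\ell(r)\leq r$. By Taylor's formula on $[r-\ell,r]$, the equivalence of norms on polynomials of degree less than $k$, and \eqref{eq:ray},
\begin{equation}\label{eq:taylor}
T:=\sum_{j<k}\ell^j|w^{(j)}(r)|\leq C_k\Big(w(r)+\ell^k\sup_{[r-\ell,r]}|w^{(k)}|\Big).
\end{equation}
If $\ell_0=z^{-\delta}$, choose $k$ with $(k-1)\delta\geq1/2$. Then $\ell^k\leq rz^{-1/2}\leq rv(r)\leq Cw(r)$, and \eqref{eq:high} follows. If $\V$ is tame, choose $k$ for which \eqref{eq:tame} holds. Gronwall's inequality for the vector $(v,v',\dots,v^{(k)})$ gives
\[
\ell^k\sup_{[r-\ell,r]}|w^{(k)}|\leq C\ell^k\Big(v(r)+\sum_{j<k}|w^{(j)}(r)|\Big)\leq Cw(r)+C\ell_0T,
\]
with $C$ independent of $\ell_0$. For small $\ell_0$ the last term is absorbed in \eqref{eq:taylor}. This proves the claim.

\medskip\noindent\textbf{Step 4. Integration by parts.}
Put $\varrho=(\ell^{-1}+w/v)^{-1}$ and $W=zv^2r\ell$. Where $v\geq z^{-1/2}$, it follows from \eqref{eq:high} that each of the positive functions $f=r,\ell,v,\sin v,w$ satisfies $|f^{(j)}|\leq C\varrho^{-j}f$ for $j\leq N$. The same is then true of $W$ and $1/\Psi'$. By \eqref{eq:b} and \eqref{eq:ray},
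\[
|A^{(j)}|\leq C\varrho^{-j}\,\frac{(z^{1/2}vr)^m}r,\qquad\varrho\Psi'\geq c\min(zvw\ell,\ zv^2)\geq cW .
\]
We bound the integral of $(1-\zeta(W))A$ by absolute values. The function $\zeta(W)A$ vanishes near $0$ and near $r_0$, and in its integral we integrate by parts $N$ times. The result is
\begin{equation}\label{eq:IW}
|I_\omega|\leq C\int_0^{r_0}(z^{1/2}vr)^m(1+W)^{-N}\,\frac{dr}r .
\end{equation}

Consider first the range $r\leq\ell_0$, where $W\geq c(z^{1/2}vr)^2$. On $[r_0/2,r_0]$ the integrand is at most $C/r$. On $[0,r_0/2]$ we have $v\sim v_*$ by \eqref{eq:ray}, and $\int_0^\infty(\mu r)^m(1+\mu r)^{-2N}dr/r$ is a constant. So this range contributes $O(1)$. If $\V$ is tame, the lower bound on $W$ holds for all $r\leq1$, and we conclude that $|I|\leq C$.

In the range $r\geq\ell_0=z^{-\delta}$ we have $W\geq c(z^{1/2}v\ell_0)^2$. The integrand in \eqref{eq:IW} is then at most $C\ell_0^{-m}(1+z^{1/2}v\ell_0)^{-2}$. By the third bound in \eqref{eq:ray}, its integral is at most $C\ell_0^{-m-1}\mu^{-1}$. Taking $\delta=\epsilon/(m+1)$, we obtain for every endpoint phase
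\begin{equation}\label{eq:large}
|I|\leq C_\epsilon\big(1+z^\epsilon\mu^{-1}\big).
\end{equation}

\medskip\noindent\textbf{Step 5. Conclusion.}
If $\mu\geq z^\epsilon$, then \eqref{eq:large} gives $|I|\leq C_\epsilon$. If $\mu\leq z^\epsilon$, then by \eqref{eq:b}
\[
|I|\leq Cz^{m\epsilon}\,\big|\{\theta\in\Omega:0\leq\V(\theta)\leq z^{\epsilon-1/2}\}\big|.
\]
As $\epsilon$ is arbitrary, the first assertion follows. If $\V$ is non-flat, the one-dimensional sublevel set estimate, applied on lines in the distinguished direction, bounds the measure by $Cz^{(\epsilon-1/2)/k}$. The choice $\epsilon=1/(2mk+2)$ gives $|I|\leq C$.
\end{proof}

\section{The proof of Theorem \ref{thm:lower}}\label{sec:lower}

Different geodesics might cancel one another in $K_z$. We isolate one of them by averaging in $z$ and localizing in frequency.

Let $s_0=\conR\in(0,\pi)$, and apply Lemma \ref{lem:convex} to the given geodesic. Write $S(s,\xi)=S(s,y_0,\xi)$. Let $\psi$ be a cutoff with small support, equal to $1$ near $x_0=0$. Since $\Phi_s$ is a homogeneous diffeomorphism, a point of $\Lambda$ with $(s,x,\xi)$ near $(s_0,x_0,e_1)$ has $(y,\eta)$ near $(y_0,\eta_0)$. So (F1), (F2) and stationary phase give
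\begin{equation}\label{eq:FT}
\int e^{-ix\cdot\xi}\psi(x)U(s,x,y_0)\,dx=e^{-iS(s,\xi)}a(s,\xi)
\end{equation}
for $s$ near $s_0$ and large $\xi$ in a small cone about $e_1$. Here $a$ is a classical symbol of order $0$, and its leading term satisfies $a_0(s_0,e_1)\neq0$. For arbitrary $s$, the left side of \eqref{eq:FT} is bounded by a fixed power of $1+|\xi|$, by Sobolev embedding.

Take $\gamma\in C_c^\infty((\frac12,2))$ with $\gamma(1)=1$, and set
\[
E_\lambda(x)=\psi(x)\int\gamma(z/\lambda)\,e^{iz\cos s_0}z^{m/2}K_z(x,y_0)\,dz .
\]
Clearly
\begin{equation}\label{eq:Eup}
\|E_\lambda\|_{L^\infty}\leq C\lambda^{1+\frac m2}\sup_{\lambda/2\leq z\leq2\lambda}\|K_z\|_{L^\infty}.
\end{equation}
Choose $\chi$ in \eqref{eq:KU} so that $s_0$ is the only solution of $\cos s=\cos s_0$ in $\supp\chi$. Then
\[
E_\lambda(x)=\frac{\lambda}{2\pi}\int\chi(s)\,\widehat\gamma\big(\lambda(\cos s-\cos s_0)\big)\,\psi(x)U(s,x,y_0)\,ds+O(\lambda^{-\infty}).
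\]
Take the Fourier transform at a point $\xi$ of the cone with $|\xi|\sim\lambda$. As $\widehat\gamma$ decays rapidly, only $s$ near $s_0$ matters. Insert \eqref{eq:FT}, put $s=s_0+\sigma/\lambda$, and use Fourier inversion in $\sigma$. This gives
\begin{equation}\label{eq:Ehat}
\widehat{E_\lambda}(\xi)=e^{-iS(s_0,\xi)}\,\frac{a_0(s_0,\xi)}{\sin s_0}\,\gamma\Big(\frac{\partial_sS(s_0,\xi)}{\lambda\sin s_0}\Big)+O(\lambda^{-1}).
\end{equation}

By Lemma \ref{lem:convex}, the function $f(\theta)=-S(s_0,(1,\theta))$ is convex, and $f$ and $\nabla f$ vanish at $0$. So $f\geq0$. After a rotation, write $\theta=(\theta',\theta'')\in\R^k\times\R^{m-k}$, where $\R^k$ is the kernel of the Hessian at $0$. Non-negativity forces the cubic Taylor term of $f(\theta',0)$ to vanish. Therefore
\[
0\leq f(\theta)\leq C(|\theta'|^4+|\theta''|^2).
\]
Let $Q_\lambda$ be the box centred at $\lambda\sin s_0\,e_1$ with side $\delta\lambda$ in the direction $e_1$, sides $\delta\lambda^{3/4}$ in the $\theta'$ directions, and sides $\delta\lambda^{1/2}$ in the $\theta''$ directions. On $Q_\lambda$ we have $|S(s_0,\xi)|\leq C\delta^2$. Recall also that $\partial_sS(s_0,e_1)=1$. If $\delta$ is small and $\lambda$ is large, \eqref{eq:Ehat} shows that
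\[
|\widehat{E_\lambda}-c_0|\leq\tfrac12|c_0|\ \text{ on }Q_\lambda,\qquad c_0=a_0(s_0,e_1)/\sin s_0\neq0 .
\]
Let $\Theta_\lambda\geq0$ be a fixed bump function on the unit cube, transplanted affinely to $Q_\lambda$. The $L^1$ norm of its Fourier transform does not depend on $\lambda$. Hence
\[
\|E_\lambda\|_{L^\infty}\geq c\Big|\int\Theta_\lambda\widehat{E_\lambda}\,d\xi\Big|\geq c'|Q_\lambda|=c''\lambda^{1+\frac m2+\frac k4}.
\]
Together with \eqref{eq:Eup} and \eqref{eq:K}, this proves Theorem \ref{thm:lower}.\qed

\section{The proof of Theorem \ref{thm:example}}\label{sec:example}

In this section $m\geq2$ and $V_0=0$.

\subsection{Part I: A family of metrics}

Write points of the unit sphere $\Sph^m$ as $\omega=(\omega_0,\omega')\in\R\times\R^m$, and call $(1,0)$ the pole. Functions on $\Sph^m$ are always extended to $\R^{m+1}$ with homogeneity one. We say that $f$ is a \emph{support function} if this extension is convex. For smooth $f$, this means $\nabla^2f+f\,g_{\Sph^m}\geq0$.

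For a smooth positive support function $f$, consider
\[
h_f=g_{\Sph^m}+f(\omega)^2d\vartheta^2\quad\text{on}\quad Y=\Sph^m\times(\R/2\pi\Z).
\]
The eigenvalues of the curvature operator of this warped product are $1$ and the eigenvalues of $-\nabla^2f/f$. They are all at most $1$. So the sectional curvature is at most $1$, and $\conR\geq\pi$ by Rauch's theorem. Equality holds because the slices $\vartheta=\mathrm{const}$ are totally geodesic unit spheres.

Let $P_f$ and $K^f_z$ be the objects $P$ and $K_z$ of the metric $h_f$, and put
\[
\mathcal N(f)=\sup_{z\geq1}\|K_z^f\|_{L^\infty(Y\times Y)}.
\]
By \eqref{eq:K} and the continuity of the kernel, it suffices to find $f$ with $\mathcal N(f)=\infty$.

Let $\mathcal P$ be the set of non-negative support functions that vanish near the pole. Averaging over rotations close to the identity shows that each element of $\mathcal P$ is a uniform limit on $\Sph^m$ of smooth elements of $\mathcal P$. Let $\mathcal S_0$ be the set of smooth support functions with $f\geq1/4$ on $\Sph^m$ and $f=\omega_0$ near the pole. It is not empty: it contains $\omega_0+Cf_1$ if $f_1\in\mathcal P$ is a smooth approximation of $(|\omega'|-\omega_0)_+$ and $C$ is large. Let $\mathcal S$ be the closure of $\mathcal S_0$ in $C^\infty(\Sph^m)$. This is a complete metric space of smooth positive support functions.

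The function $\mathcal N$ is lower semicontinuous on $\mathcal S$. Indeed, it is the supremum over $z\geq1$ and non-zero smooth $u_1,u_2$ of
\begin{equation}\label{eq:quot}
\frac{z^{-m/2}\,|\langle\J_z(\sqrt{P_f})u_1,u_2\rangle_{L^2(h_f)}|}{\|u_1\|_{L^1(h_f)}\|u_2\|_{L^1(h_f)}}.
\end{equation}
Each such quotient is continuous in $f$, because $\J_z$ is bounded and continuous, and $f^{1/2}P_ff^{-1/2}$ depends continuously on $f$ in the resolvent sense on $L^2(d\omega\,d\vartheta)$.

\subsection{Part II: The effect of a small perturbation}

A perturbation of size $\hbar$ has an effect of size one at $z=\hbar^{-2}$. We compute it by averaging along geodesics, in the spirit of Weinstein \cite{We}. For $f_1\in\mathcal P$ put
\[
\Psi_{f_1}(\xi)=\int_0^\pi f_1(\xi_1,\xi'\sin\vartheta)\,d\vartheta .
\]
We write $\check\beta$ for the inverse Fourier transform of $\beta$.

\begin{proposition}\label{prop:limit}
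Let $f\in\mathcal S_0$, and choose $a>0$ so that $f=\omega_0$ where $|\omega'|<2a\omega_0$. Let $f_1\in\mathcal P$ be smooth, and let $\beta_1,\beta_2\in C_c^\infty(\{|\xi'|<a\xi_1\})$ be non-zero. Then
\[
\liminf_{\hbar\to0^+}\mathcal N(f+\hbar f_1)\geq\frac{(2\pi)^{-d-\frac12}}{\|\check\beta_1\|_{L^1}\|\check\beta_2\|_{L^1}}\Big|\int_{\R^d}e^{i(\frac12|\xi|^2+\Psi_{f_1}(\xi))}\beta_1\overline{\beta_2}\,d\xi\Big|.
\]
\end{proposition}

\begin{proof}
We use two facts from semiclassical analysis; see \cite[Chapters 8 and 11]{DS} and \cite[Chapters 14 and 15]{Zw}. First, a $C_c^\infty$ function of a self-adjoint elliptic $\hbar$-differential operator is an $\hbar$-pseudodifferential operator, and its full symbol is determined locally by that of the operator. Second, conjugation by the unitary group of such a function transports principal symbols, up to $O_{L^2\to L^2}(\hbar)$, and wave front sets along the Hamilton flow (Egorov's theorem).

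\medskip\noindent\textbf{Step 1. The round tube.}
Let $\mathcal T=\{|\omega'|<2a\omega_0\}\subset Y$. The map
\[
(\omega,\vartheta)\mapsto(\omega_0\cos\vartheta,\ \omega_0\sin\vartheta,\ \omega')
\]
is an isometry from $(\mathcal T,h_f)$ onto a tube about a great circle of $\Sph^d$. The antipodal map becomes $\iota(\omega_0,\omega',\vartheta)=(\omega_0,-\omega',\vartheta+\pi)$. We use the coordinates $x=(x_1,x')=(\vartheta,\omega'/\omega_0)$, and we call their origin $y_0$. The metric is Euclidean at $y_0$. For $|\xi'|<a\xi_1$, the geodesic issuing from $(y_0,\xi)$ is the great circle
\begin{equation}\label{eq:circle}
x'=\frac{\xi'}{\xi_1}\sin\vartheta .
\end{equation}
It stays in $\mathcal T$, and $\vartheta$ increases from $0$ to $\pi$ as the arc length does.

Let $\psi$ be a cutoff equal to $1$ near $y_0$. We take its support so small that $\supp\psi$ and $\iota(\supp\psi)$ are disjoint and $f_1$ vanishes on both. For $\beta\in C_c^\infty(\{|\xi'|<a\xi_1\})$ put $u[\beta]=\hbar^{-d/2}\psi(x)\check\beta(x/\hbar)$. Its semiclassical wave front set lies in $\{y_0\}\times\supp\beta$. For any symbol $b$ of order zero,
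\begin{equation}\label{eq:packet}
\begin{gathered}
\|u[\beta]\|_{L^1}=\hbar^{\frac d2}\big(\|\check\beta\|_{L^1}+o(1)\big),\qquad\langle u[\beta],u[\beta_2]\rangle\to(2\pi)^{-d}\int\beta\overline{\beta_2}\,d\xi,\\
\Op_\hbar(b)\,u[\beta]=u[b(y_0,\cdot)\beta]+O_{L^2}(\hbar).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2. The half-wave group at time $\pi$.}
Put $f_\hbar=f+\hbar f_1$ and $P_\hbar=(f_\hbar/f)^{1/2}P_{f_\hbar}(f_\hbar/f)^{-1/2}$. This operator is self-adjoint on $L^2(h_f)$, and $\hbar^2P_\hbar-\hbar^2P_f$ is $\hbar$ times an $\hbar$-differential operator with principal symbol $-2f_1f^{-3}\xi_1^2$. Here $\xi_1$ is the variable dual to $\vartheta$.

Choose a real $\varphi\in C_c^\infty((0,\infty))$ with $\varphi(E)=\sqrt E$ near $\{|\xi|^2:\xi\in\supp\beta_1\}$. Set $A=\varphi(\hbar^2P_f)$ and $A_\hbar=\varphi(\hbar^2P_\hbar)$. Then $A_\hbar=A+\hbar Q$, where $Q$ is an $\hbar$-pseudodifferential operator. At the energies just mentioned, its principal symbol is $q=-f_1f^{-3}\xi_1^2/p$, and the Hamilton flow of the symbol of $A$ is the geodesic flow $\Phi_s$ of $h_f$.

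The unitary family $B(s)=e^{isA/\hbar}e^{-isA_\hbar/\hbar}$ solves
\[
B'(s)=-i\,e^{isA/\hbar}Qe^{-isA/\hbar}B(s),\qquad B(0)=\mathrm{Id}.
\]
By Egorov's theorem and Duhamel's formula, $B(\pi)=\Op_\hbar(b)+O_{L^2\to L^2}(\hbar)$, where $b=\exp(-i\int_0^\pi q\circ\Phi_s\,ds)$ at these energies. Along \eqref{eq:circle}, $\xi_1$ is constant and $d\vartheta/ds=f^{-2}\xi_1/p$. Hence
\[
-q\,ds=\xi_1\frac{f_1}f\,d\vartheta=\xi_1f_1(1,x')\,d\vartheta=f_1(\xi_1,\xi'\sin\vartheta)\,d\vartheta,
\]
and so $b(y_0,\xi)=e^{i\Psi_{f_1}(\xi)}$ on $\supp\beta_1$.

On $\Sph^d$, the operator $\sqrt{\Delta+m^2/4}$ acts on spherical harmonics of degree $j$ as $j+m/2$. Its group at time $\pi$ is therefore $u\mapsto e^{-i\pi m/2}u\circ\iota$. If $\supp\beta\subset\supp\beta_1$, the spherical evolution of $u[\beta]$ is $O(\hbar^\infty)$ outside a compact subset of $\mathcal T$. Over $\mathcal T$, the operator $A$ has the same full symbol as its spherical counterpart. So a cutoff of the spherical evolution solves $(\hbar D_s+A)u=O(\hbar^\infty)$ on $Y$, and Duhamel's formula gives
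\[
e^{-i\pi A/\hbar}u[\beta]=e^{-i\pi m/2}\,u[\beta]\circ\iota+O_{L^2}(\hbar^\infty).
\]
Combining this with the formula for $B(\pi)$ and \eqref{eq:packet}, we obtain
\begin{equation}\label{eq:timepi}
e^{-i\pi A_\hbar/\hbar}u[\beta]=e^{-i\pi m/2}\,u\big[e^{i\Psi_{f_1}}\beta\big]\circ\iota+O_{L^2}(\hbar).
\end{equation}

\medskip\noindent\textbf{Step 3. Testing the kernel.}
Let $z=\hbar^{-2}$. Up to $O_{L^2}(\hbar^\infty)$, the function $u[\beta_1]$ is spectrally localized for $\hbar^2P_\hbar$ to the set where $\varphi(E)=\sqrt E$. By \eqref{eq:Jsmall} and the spectral theorem,
\begin{multline*}
z^{-\frac m2}\J_z(\sqrt{P_\hbar})u[\beta_1]=\frac{\hbar^d}{\sqrt{2\pi}}\Big(e^{i(z-\frac\pi4)}e^{-i\pi A_\hbar/\hbar}e^{iA_\hbar^2/2}u[\beta_1]\\
+e^{-i(z-\frac\pi4)}e^{-iA_\hbar^2/2}u[\beta_1]+O_{L^2}(\hbar^2)\Big).
\end{multline*}
By the functional calculus and \eqref{eq:packet}, $e^{\pm iA_\hbar^2/2}u[\beta_1]=u[e^{\pm i|\xi|^2/2}\beta_1]+O_{L^2}(\hbar)$. Now pair with $u[\beta_2]\circ\iota$. The second term in the bracket contributes $O(\hbar)$, because the supports are disjoint. By \eqref{eq:timepi} and \eqref{eq:packet}, the modulus of the pairing is
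\[
\hbar^d\Big((2\pi)^{-d-\frac12}\Big|\int e^{i(\frac12|\xi|^2+\Psi_{f_1})}\beta_1\overline{\beta_2}\,d\xi\Big|+o(1)\Big).
\]
Since $f_\hbar=f$ on the supports of both test functions, this is the numerator of \eqref{eq:quot} for the metric $h_{f_\hbar}$. The denominator is $\hbar^d(\|\check\beta_1\|_{L^1}\|\check\beta_2\|_{L^1}+o(1))$.
\end{proof}

\subsection{Part III: Diffraction by concentric circles}

Put $\kappa(r)=\int_0^\pi(r\sin\vartheta-1)_+\,d\vartheta$. Then $\kappa=0$ on $[0,1]$, and $\kappa'(r)=2\sqrt{1-r^{-2}}$ for $r>1$. Fix a smooth function $\beta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{lem:model}
For every $M>0$ there are $L>0$ and a phase
\begin{equation}\label{eq:phi}
\phi(r)=\frac{r^2}2+\sum_{j=1}^Ja_jr_j\,\kappa(r/r_j),\qquad a_j>0,\quad0<r_1<\dots<r_J,
\end{equation}
such that $\big|\int_0^\infty e^{i\phi(r)}\beta(r/L)\,r\,dr\big|>M$.
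\end{lemma}

\begin{proof}
Let $\phi$ be of the form \eqref{eq:phi}, where we allow $J=0$ and set $r_0=0$. Let $\rho>r_J$. On $[\rho,\infty)$, the function $\phi'-r$ is a non-negative symbol of order $0$. Put $G_1=r/\phi'$ and $G_2=G_1'/\phi'$. Two integrations by parts give
\begin{equation}\label{eq:tail}
\begin{split}
T_\phi(\rho)&:=\lim_{L\to\infty}\int_\rho^\infty e^{i\phi}\beta(r/L)\,r\,dr\\
&\phantom{:}=\big(iG_1(\rho)-G_2(\rho)\big)e^{i\phi(\rho)}-\int_\rho^\infty G_2'\,e^{i\phi}\,dr .
\end{split}
\end{equation}
So the limit
\[
c(\phi):=\lim_{L\to\infty}\int_0^\infty e^{i\phi}\beta(r/L)\,r\,dr=\int_0^\rho e^{i\phi}\,r\,dr+T_\phi(\rho)
\]
exists. It suffices to show that $\operatorname{Im}c(\phi)$ can always be increased by $1/2$ by adding one more term to \eqref{eq:phi}.

By \eqref{eq:tail}, $T_\phi(\rho)=ie^{i\phi(\rho)}+o(1)$ as $\rho\to\infty$. Choose a large $r_{J+1}>r_J$ with $e^{i\phi(r_{J+1})}=-1$. Then
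\[
\operatorname{Im}\int_0^{r_{J+1}}e^{i\phi}\,r\,dr\geq\operatorname{Im}c(\phi)+\tfrac34 .
\]
For $A\geq1$ let $\phi_A=\phi+Ar_{J+1}\kappa(\cdot/r_{J+1})$. This agrees with $\phi$ on $[0,r_{J+1}]$. Fix $\rho>r_{J+1}$ with $\int_{r_{J+1}}^\rho r\,dr\leq1/8$. On $[\rho,\infty)$ we have, uniformly in $A$,
\[
\phi_A'\geq c(A+r),\qquad|\phi_A^{(j+1)}|\leq C_j(A+r)r^{-j}.
\]
Hence the functions $G_1,G_2$ of $\phi_A$ tend to $0$ at $\rho$ as $A\to\infty$, and $|G_2'|\leq Cr^{-1}(A+r)^{-2}$. By \eqref{eq:tail}, $|T_{\phi_A}(\rho)|\leq1/8$ for large $A$. For such $A$ we get $\operatorname{Im}c(\phi_A)\geq\operatorname{Im}c(\phi)+1/2$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:example}]
Let $f\in\mathcal S_0$ and $M>0$, and take $\phi$ and $L$ from Lemma \ref{lem:model}. For $R>0$ the function
\[
f_{1,R}(\omega)=\sum_{j=1}^Ja_j\Big(\sqrt{\omega_1^2+\omega_2^2}-\frac{r_j}R\,\omega_0\Big)_+
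\]
belongs to $\mathcal P$. This is where $m\geq2$ is essential. Write $\xi=(R+\sigma,\eta,\eta')\in\R\times\R^2\times\R^{m-2}$. As $R\to\infty$,
\begin{equation}\label{eq:conv}
\tfrac12|\eta|^2+\Psi_{f_{1,R}}(\xi)\longrightarrow\phi(|\eta|),
\end{equation}
locally uniformly in $(\sigma,\eta,\eta')$.

Fix $b_1,b_2\in C_c^\infty(\R^{m-1})$ with $\int e^{i(\sigma^2+|\eta'|^2)/2}b_1\,d\sigma\,d\eta'=1$ and $b_2=1$ on $\supp b_1$. Put
\[
\beta_1(\xi)=e^{-iR\sigma}\beta\Big(\frac{|\eta|}L\Big)b_1(\sigma,\eta'),\qquad\beta_2(\xi)=\beta\Big(\frac{|\eta|}{2L}\Big)b_2(\sigma,\eta').
\]
The norms $\|\check\beta_1\|_{L^1}$ and $\|\check\beta_2\|_{L^1}$ do not depend on $L$ or $R$. For large $R$, both supports lie in the cone of Proposition \ref{prop:limit}. By \eqref{eq:conv},
\[
\lim_{R\to\infty}\Big|\int e^{i(\frac12|\xi|^2+\Psi_{f_{1,R}})}\beta_1\overline{\beta_2}\,d\xi\Big|=2\pi\Big|\int_0^\infty e^{i\phi}\beta(r/L)\,r\,dr\Big|>2\pi M .
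\]
Fix a large $R$. Then replace $f_{1,R}$ by a smooth $f_1\in\mathcal P$ which is so close to it that the integral still has modulus greater than $2\pi M$. Proposition \ref{prop:limit} gives $\mathcal N(f+\hbar f_1)>cM$ for all small $\hbar>0$, where $c>0$ is independent of $f$ and $M$. Moreover $f+\hbar f_1\in\mathcal S_0$, and $f+\hbar f_1\to f$ in $C^\infty$.

Thus, for every integer $j$, the set $\{f\in\mathcal S:\mathcal N(f)>j\}$ is dense in $\mathcal S$. It is open by Part I. By Baire's theorem, $\mathcal N(f)=\infty$ for all $f$ in a dense subset of $\mathcal S$. Each corresponding metric $h_f$ has the properties stated in Theorem \ref{thm:example}.
\end{proof}

\end{document}
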